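\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\vac}{\mathbf{0}}

\title{Sharp Hilbert--Schmidt de Finetti Bounds for Exchangeable Quantum States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mixtures of identical product states form a convex set that is hard to work with directly. A standard relaxation asks only that a state on $k$ sites extend to a permutation-invariant state on $N$ sites. In trace norm, the level $N$ needed for a given accuracy must grow with the local dimension $d$. Jeronimo, Wu and Xu recently showed that this dependence disappears in Hilbert--Schmidt norm when the extension is bosonic, and they asked whether the same is true for general exchangeable states. We answer this question affirmatively: every $k$-site marginal of an exchangeable state is within $7\sqrt{k/N}$ of a mixture of identical product states, in every dimension. More precisely, we show that the worst-case error is $\min\{\sqrt{k/N},\,k\sqrt d/N\}$, up to absolute constants, for all $d\ge2$ and $2\le k\le N$. The same formula holds for bosonic states and mixtures of pure product states.
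\end{abstract}

\noindent\textbf{Keywords}: quantum de Finetti theorem; exchangeability; convex relaxation; Hilbert--Schmidt norm

\section*{Introduction}

A small part of a large symmetric system tends to look like a mixture of independent, identically distributed components. In probability this principle is de Finetti's theorem. Its quantum counterpart has a second role in optimization. Maximizing a linear function over product states is intractable in general, whereas the existence of a symmetric extension to $N$ sites is a semidefinite constraint. One thus obtains a hierarchy of convex relaxations indexed by $N$, and a finite de Finetti theorem says how far up the hierarchy one must go to reach a given accuracy.

The $N$th relaxation involves matrices of order $d^N$, where $d$ is the dimension of a single site. It therefore matters a great deal whether $N$ can be chosen independently of $d$. For classical distributions it can, even in total variation \cite{DF80}. For quantum states in trace norm it cannot, as the antisymmetric state shows \cite{CKMR07}. Jeronimo, Wu and Xu \cite{JWX26} found that dimension-free convergence is restored in the Hilbert--Schmidt norm $\|X\|=(\tr X^\dagger X)^{1/2}$, provided that the state is \emph{bosonic}, i.e., supported on the symmetric subspace. They left open the case of \emph{exchangeable} states, which are only required to commute with permutations \cite[Section 1.2.3]{JWX26}.

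The usual passage from bosonic to exchangeable states is not available here. It consists of purifying the state, approximating the purification, and tracing out the purifying systems. A partial trace contracts the trace norm, but it can increase the Hilbert--Schmidt norm by the square root of the dimension that is discarded.

In this paper we settle the question, and we determine the error jointly in all three parameters. Let $\Delta(N,k,d)$ be the largest Hilbert--Schmidt distance from the $k$-site marginal of an exchangeable state on $(\C^d)^{\otimes N}$ to the convex hull of the states $\sigma^{\otimes k}$. Let $\Delta_{\mathrm B}(N,k,d)$ be the corresponding quantity for bosonic states, with $\sigma$ restricted to be pure.

\begin{theorem}\label{thm:main}
For all $d\ge2$ and $2\le k\le N$,
\[
\frac1{51}\min\left\{\sqrt{\frac kN},\ \frac{k\sqrt d}{N}\right\}
\ \le\ \Delta(N,k,d)\ \le\
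\min\left\{7\sqrt{\frac kN},\ \frac{54\,k\sqrt d}{N}\right\}.
\]
The same bounds hold for $\Delta_{\mathrm B}(N,k,d)$.
\end{theorem}

Thus the error tends to zero uniformly in the dimension exactly when $k=o(N)$, and the dimension stops affecting its order once $d$ exceeds $N/k$.

For the dimension-free bound we measure sites one at a time along Gaussian vectors. Each measurement raises the expected purity of the other sites by at least a third of their squared correlation with the measured site. Purity never exceeds one, so the correlations must become small. Adding up the errors from the $k$ sites would then give $k/\sqrt N$. To obtain $\sqrt{k/N}$ we show that the errors are essentially orthogonal except in a single direction, and we correct that direction by changing the approximating state. The bound $k\sqrt d/N$ comes from a separate argument, in which an extremal eigenvector is expanded around the nearest product vector. A single family of pair states shows that both bounds are sharp.

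\paragraph{Related work} The infinite quantum de Finetti theorem is due to St{\o}rmer \cite{Sto69} and to Hudson and Moody \cite{HM76}. Finite versions were given by K\"onig and Renner \cite{KR05} and by Christandl, K\"onig, Mitchison and Renner \cite{CKMR07}. The latter obtain trace-norm errors $\mathcal O(kd/N)$ for bosonic states and $\mathcal O(kd^2/N)$ for exchangeable states. Symmetric extensions were developed as a semidefinite hierarchy by Doherty, Parrilo and Spedalieri \cite{DPS04}.

The work closest to ours is \cite{JWX26}. It proves optimal trace-norm bounds by ``argmax rounding,'' together with dimension-free Hilbert--Schmidt bounds for bosonic states, at the optimal dimension-independent rate, and for states with two-sided Bose-symmetric extensions. Miyamoto \cite{Miy26} also proves a dimension-independent Hilbert--Schmidt theorem for marginals of bosonic states. Our contributions relative to these papers are the removal of the bosonic hypothesis and the sharp joint dependence on $N$, $k$ and $d$. Our second upper bound uses the idea, due in this context to \cite{JWX26}, of rounding to a maximizer of a form of high degree.

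Removing correlations by conditioning is a technique of Barak, Raghavendra and Steurer \cite{BRS11}, which Brand\~ao and Harrow \cite{BH17} applied to quantum de Finetti theorems with entropy as the potential. Entropy introduces a factor $\sqrt{\log d}$. The same factor appears in the Hilbert--Schmidt bound of Brand\~ao, Christandl and Yard \cite{BCY11} for extendible bipartite states, and Proposition~\ref{prop:bip} below removes it. That a uniformly random measurement detects Hilbert--Schmidt distance is well known, and our Lemma~\ref{lem:gain} is a moment computation of the kind found in \cite{MWW09}.

\paragraph{Paper outline} We first fix notation and describe the relaxations. The following two sections prove the two upper bounds in Theorem~\ref{thm:main}. We then construct examples that give the lower bound, record some consequences, and close with open questions. The proofs of two technical lemmas are in the Supplementary Information.

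\section*{Relaxations by Symmetric Extension}

A \emph{state} is a positive semidefinite matrix of trace one, and it is \emph{pure} if it has rank one. The \emph{purity} of a state $\rho$ is $\|\rho\|^2\le1$. Any two states are at distance at most $\sqrt2$. Unless stated otherwise, norms and distances of matrices are Hilbert--Schmidt; we write $\|\cdot\|_p$ for the Schatten norms, so that $\|\cdot\|_\infty$ is the operator norm. Inner products are conjugate-linear in the first argument. For a state $\rho$ on $(\C^d)^{\otimes N}$ we denote by $\rho_j$ its marginal on the first $j$ sites, with $\rho_0=1$.

\begin{definition}
A state on $(\C^d)^{\otimes N}$ is \emph{exchangeable} if it commutes with every permutation of the sites. It is \emph{bosonic} if its range consists of vectors fixed by every such permutation.
\end{definition}

The sets to be approximated are the compact convex sets
\[
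\cD_k=\mathrm{conv}\{\sigma^{\otimes k}\mid \sigma \text{ a state on }\C^d\},\qquad
\cP_k=\mathrm{conv}\{\sigma^{\otimes k}\mid \sigma \text{ a pure state on }\C^d\}.
\]
The $k$-site marginals of exchangeable states on $N$ sites form an outer approximation of $\cD_k$ that shrinks as $N$ grows, and bosonic states play the same role for $\cP_k$. The errors of these relaxations are
\[
\Delta(N,k,d)=\max_{\rho\text{ exchangeable}}\dist(\rho_k,\cD_k),\qquad
\Delta_{\mathrm B}(N,k,d)=\max_{\rho\text{ bosonic}}\dist(\rho_k,\cP_k).
\]

\section*{Approximation via Gaussian Measurements}

\subsection*{Purity and Correlation}

Let $\gamma$ be the standard complex Gaussian measure on the Hilbert space of a system $B$. Since $\int\ket g\bra g\,d\gamma(g)=I$, the operators $\ket g\bra g\,d\gamma(g)$ define a measurement on $B$, which we call the \emph{Gaussian measurement}. When it is applied to a state $\omega_{AB}$, the outcome has density $w(g)=\bra g\omega_B\ket g$ with respect to $\gamma$. The conditional state of $A$ is $\omega_A^g=\bra g\omega_{AB}\ket g/w(g)$, where the contraction is on $B$ only. Writing $\E$ for expectation over outcomes, we have $\E[\omega_A^g]=\omega_A$.

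\begin{lemma}\label{lem:gain}
For every state $\omega_{AB}$,
\[
\E\|\omega_A^g\|^2-\|\omega_A\|^2\ \ge\ \tfrac13\,\|\omega_{AB}-\omega_A\otimes\omega_B\|^2 .
\]
\end{lemma}

\noindent\textbf{Proof}: Put $C=\omega_{AB}-\omega_A\otimes\omega_B$ and $f(g)=\|\bra gC\ket g\|^2$. Since $\bra gC\ket g=w(g)(\omega_A^g-\omega_A)$, the left-hand side equals $\E\|\omega_A^g-\omega_A\|^2=\int (f/w)\,d\gamma$.

Write $C=\sum_aF_a\otimes G_a$, where $\{F_a\}$ is an orthonormal basis of Hermitian matrices on $A$. The $G_a$ are Hermitian, and they are traceless because $\tr_BC=0$. We have $f(g)=\sum_a\bra gG_a\ket g^2$. For a traceless Hermitian $G$, Wick's formula gives
\[
\int\bra gG\ket g^2\,d\gamma=\tr G^2,\qquad
\int\bra gG\ket g^2\,w(g)\,d\gamma=\tr G^2+2\tr(G^2\omega_B)\le3\tr G^2 .
\]
Hence $\int f\,d\gamma=\|C\|^2$ and $\int fw\,d\gamma\le3\|C\|^2$. The claim follows from the Cauchy--Schwarz inequality $(\int f\,d\gamma)^2\le\int (f/w)\,d\gamma\cdot\int fw\,d\gamma$. $\square$

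\medskip
No dimension appears in this inequality. Its simplest consequence concerns bipartite states. Recall that a state is \emph{separable} if it is a mixture of product states. A state $\rho_{AB}$ is \emph{$N$-extendible} if it is the $AB_1$ marginal of a state on $AB_1\cdots B_N$ that is invariant under permutations of the $B_i$.

\begin{proposition}\label{prop:bip}
Every $N$-extendible state is within distance $\sqrt{3/N}$ of a separable state.
\end{proposition}

\noindent\textbf{Proof}: Apply the Gaussian measurement to $B_N,B_{N-1},\dots,B_1$ in turn, and let $\omega^{(t)}$ be the conditional state after $t$ measurements. It is invariant under permutations of the remaining $B_i$. For $0\le t<N$ put $C_t=\omega^{(t)}_{AB_1}-\omega^{(t)}_A\otimes\omega^{(t)}_{B_1}$. By Lemma~\ref{lem:gain}, the next measurement raises the expected purity of $A$ by at least $\frac13\E\|C_t\|^2$. The total increase is at most one, so $\E\|C_t\|^2\le3/N$ for some $t$. For this $t$, the state $\rho_{AB}=\E[\omega^{(t)}_{AB_1}]$ differs from the separable state $\E[\omega^{(t)}_A\otimes\omega^{(t)}_{B_1}]$ by $\E[C_t]$, whose norm is at most $\sqrt{3/N}$. $\square$

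\subsection*{From Small Correlations to Product States}

Let $\omega$ be an exchangeable state on $k$ sites. We measure its correlations by the numbers
\begin{equation}\label{eq:ej}
e_j=\|\omega_j-\omega_{j-1}\otimes\omega_1\|,\qquad 1\le j\le k,
\end{equation}
so that $e_1=0$. The triangle inequality gives $\|\omega-\omega_1^{\otimes k}\|\le\sum_je_j$. The next lemma gains a factor of $\sqrt k$ when the $e_j$ are comparable, by allowing an approximant other than $\omega_1^{\otimes k}$.

\begin{lemma}\label{lem:round}
Let $d,k\ge2$ and let $\omega$ be an exchangeable state on $(\C^d)^{\otimes k}$. Then
\[
\dist(\omega,\cD_k)\ \le\ \sqrt k\,e_k+2\sqrt2\,\Big(\sum_{j=1}^ke_j^2\Big)^{1/2}.
\]
If $\omega$ is bosonic, then $\dist(\omega,\cP_k)\le(1+\sqrt3)\sqrt k\,e_k$.
\end{lemma}

The proof is given in the Supplementary Information. Combining the two lemmas yields the first upper bound in Theorem~\ref{thm:main}.

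\begin{proposition}\label{prop:free}
Both $\Delta(N,k,d)$ and $\Delta_{\mathrm B}(N,k,d)$ are at most $7\sqrt{k/N}$.
\end{proposition}

\noindent\textbf{Proof}: If $k>N/20$ the bound exceeds $\sqrt2$, so assume $k\le N/20$. Let $\rho$ be exchangeable, and apply the Gaussian measurement to the sites $N,N-1,\dots,k$ in turn. The conditional state $\omega^{(t)}$ after $t$ measurements is exchangeable on the remaining $N-t$ sites, and it is bosonic if $\rho$ is. For $0\le t\le N-k$ let $e_j(t)$ be the numbers \eqref{eq:ej} for $\omega^{(t)}_k$.

Fix $2\le j\le k$. Apply Lemma~\ref{lem:gain} to $\omega^{(t)}$, taking $A$ to be the first $j-1$ sites and $B$ to be site $N-t$. By exchangeability the state of $AB$ is $\omega_j^{(t)}$, and so
\[
\E\|\omega_{j-1}^{(t+1)}\|^2-\E\|\omega_{j-1}^{(t)}\|^2\ \ge\ \tfrac13\,\E[e_j(t)^2].
\]
Summing over $t$ gives $\sum_{t=0}^{N-k}\E[e_j(t)^2]\le3$. Thus, if $T$ is uniform on $\{0,\dots,N-k\}$ and independent of the outcomes, then $\E[e_j(T)^2]\le3/(N-k+1)$ for every $j\le k$.

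Now $\rho_k=\E[\omega_k^{(T)}]$, and the distance to a convex set is a convex function. By Jensen's inequality and Lemma~\ref{lem:round},
\[
\dist(\rho_k,\cD_k)\ \le\ \E\big[\dist(\omega_k^{(T)},\cD_k)\big]\ \le\ (1+2\sqrt2)\sqrt{\frac{3k}{N-k+1}}\ \le\ 7\sqrt{\frac kN}.
\]
In the bosonic case the same argument applies with $\cP_k$ and the smaller constant $1+\sqrt3$. $\square$

\section*{Approximation via Maximal Overlap}

When $d$ is smaller than $N/k$ the error is of lower order than $\sqrt{k/N}$. To see this we pass to the dual problem, which concerns the top eigenvector of a symmetric Hamiltonian.

Let $\cK$ be the Hilbert space of complex $d\times d'$ matrices. We take $d'=d$ in the exchangeable case and $d'=1$ in the bosonic case. We identify $\cK^{\otimes j}$ with the space of $d^j\times d'^j$ matrices, on which operators on $(\C^d)^{\otimes j}$ act by left multiplication. A unit vector $\psi\in\cK$ determines a state $\sigma=\psi\psi^\dagger$, which is pure if $d'=1$, and a linear map
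\[
L:\cK\to\C^{d\times d},\qquad L\xi=\xi\psi^\dagger .
\]

For $X\in\cK^{\otimes j}$ let $\|X\|_{\mathrm{inj}}$ be the maximum of $|\langle\xi_1\otimes\cdots\otimes\xi_j,X\rangle|$ over unit vectors $\xi_1,\dots,\xi_j$. We use Banach's theorem \cite{Ban38} that for a symmetric tensor over a Hilbert space this maximum is attained with $\xi_1=\cdots=\xi_j$. For a symmetric $X$ and a $j$-element set $S\subseteq[k]$, we write $X_S\otimes\psi^{\otimes S^c}$ for the tensor with $X$ in the positions $S$ and $\psi$ in each of the others.

\begin{lemma}\label{lem:tensor}
Let $1\le j\le k$ and let $X\in(\psi^\perp)^{\otimes j}$ be symmetric. Then
\[
\Big\|L^{\otimes k}\sum_{|S|=j}X_S\otimes\psi^{\otimes S^c}\Big\|^2\ \le\ \binom kj\,2^j\,d^{\,j-1}\,\|X\|_{\mathrm{inj}}^2 .
\]
\end{lemma}

This lemma is also proved in the Supplementary Information. Two features of it matter. The bound involves $d$ rather than $\dim\cK$, so purification costs nothing. Also, the binomial coefficient is not squared, even though the images of the summands need not be orthogonal.

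\begin{proposition}\label{prop:low}
Both $\Delta(N,k,d)$ and $\Delta_{\mathrm B}(N,k,d)$ are at most $54\,k\sqrt d/N$.
\end{proposition}

\noindent\textbf{Proof}: Put $x=\sqrt{2\mathrm e^2kd/N}$. If $x>1/2$ then $7\sqrt{k/N}\le14\sqrt2\,\mathrm e\,k\sqrt d/N\le54\,k\sqrt d/N$, and Proposition~\ref{prop:free} applies. Assume therefore that $x\le1/2$.

Let $\rho$ be exchangeable, let $\zeta$ be the point of $\cD_k$ nearest to $\rho_k$, and suppose that $\delta=\|\rho_k-\zeta\|>0$. The matrix $M=(\rho_k-\zeta)/\delta$ is Hermitian, commutes with permutations, and has $\|M\|=1$. By the optimality of $\zeta$,
\begin{equation}\label{eq:dual}
\delta\ \le\ \tr(M\rho_k)-\tr(M\sigma^{\otimes k})\qquad\text{for every state }\sigma .
\end{equation}
In the bosonic case we use $\cP_k$ instead, and \eqref{eq:dual} holds for every pure $\sigma$.

Let $H=\binom Nk^{-1}\sum_{S}M_S$, where $S$ runs over the $k$-element subsets of $[N]$ and $M_S$ acts as $M$ on the sites in $S$. Then $H$ preserves the symmetric subspace of $\cK^{\otimes N}$. Let $h$ be its largest eigenvalue there, with eigenvector $\Psi$. We have $\tr(M\rho_k)=\tr(H\rho)\le h$. This is immediate in the bosonic case. In the exchangeable case it holds because $\sqrt\rho$ is a symmetric unit vector of $\cK^{\otimes N}$ (the standard symmetric purification; see \cite{CKMR07}) and $\langle\sqrt\rho,H\sqrt\rho\rangle=\tr(H\rho)$.

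Choose a unit vector $\psi\in\cK$ that maximizes $|\langle\psi^{\otimes N},\Psi\rangle|$. The maximum is positive since tensor powers span the symmetric subspace, and we rescale $\Psi$ so that $\langle\psi^{\otimes N},\Psi\rangle=1$. Let $\Psi_j\in\cK^{\otimes j}$ be the contraction of $\Psi$ with $\psi$ in its last $N-j$ positions, and let $X_j$ be the projection of $\Psi_j$ onto $(\psi^\perp)^{\otimes j}$. By symmetry,
\begin{equation}\label{eq:expand}
\Psi_k=\psi^{\otimes k}+\sum_{j=1}^k\ \sum_{S\subseteq[k],\,|S|=j}(X_j)_S\otimes\psi^{\otimes S^c}.
\end{equation}
Pairing the equation $H\Psi=h\Psi$ with $\psi^{\otimes N}$ gives $h=\langle\psi^{\otimes k},M\Psi_k\rangle=\tr(M\,L^{\otimes k}\Psi_k)$. Taking $\sigma=\psi\psi^\dagger=L\psi$ in \eqref{eq:dual}, we conclude that
\begin{equation}\label{eq:delta}
\delta\ \le\ \|L^{\otimes k}(\Psi_k-\psi^{\otimes k})\| .
\end{equation}

It remains to bound the $X_j$. For a unit vector $\xi\perp\psi$ consider the polynomial
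\[
F(z)=\langle(\psi+\bar z\xi)^{\otimes N},\Psi\rangle=1+\sum_{j=1}^N\binom Nj z^j\langle\xi^{\otimes j},X_j\rangle .
\]
The choice of $\psi$ gives $|F(z)|\le(1+|z|^2)^{N/2}$ for all $z\in\C$. Letting $z\to0$ shows that $X_1=0$. Cauchy's estimate on the circle $|z|^2=j/N$ gives $\binom Nj|\langle\xi^{\otimes j},X_j\rangle|\le(\mathrm eN/j)^{j/2}$. Using $\binom Nj\ge(N/j)^j$ and Banach's theorem, we obtain
\[
\|X_j\|_{\mathrm{inj}}\le(\mathrm ej/N)^{j/2}.
\]
By Lemma~\ref{lem:tensor} and $\binom kj\le(\mathrm ek/j)^j$, the image under $L^{\otimes k}$ of the $j$th term of \eqref{eq:expand} has norm at most $x^j/\sqrt d$. Hence \eqref{eq:delta} yields
\[
\delta\ \le\ \frac1{\sqrt d}\sum_{j\ge2}x^j\ \le\ \frac{2x^2}{\sqrt d}\ =\ \frac{4\mathrm e^2k\sqrt d}{N}\ \le\ \frac{54\,k\sqrt d}{N}.\qquad\square
\]

\section*{States That Attain the Bounds}

\subsection*{Preliminaries}

Our examples resemble the Bogoliubov states of a Bose gas: most sites are in a common state $\ket0$, and a few pairs of sites are excited coherently. Fix integers $D\ge1$ and $1\le m\le\lceil N/(8k)\rceil$; note that $2m\le N$. Let the local space contain orthonormal vectors $\ket0$ and $\ket{a,b}$ for $a\in[m]$ and $b\in[D]$. For each \emph{species} $a\in[m]$ define the two-site vector
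\[
\Phi_a=D^{-1/2}\sum_{b=1}^D\ket{a,b}\otimes\ket{a,b}.
\]

A \emph{placement} of a set $J\subseteq[m]$ assigns disjoint unordered pairs of sites to the species in $J$. It determines a unit vector with $\Phi_a$ on the pair assigned to $a$ and $\ket0$ on all other sites. Distinct placements, of the same or of different sets, give orthogonal vectors. Let $A_i(n)$ be the number of placements of $i$ species on $n$ sites, so that $A_{i+1}(N)=\binom{N-2i}2A_i(N)$ for $i<m$. Let $\Omega_J$ be the normalized sum of the vectors of all placements of $J$ on $N$ sites. With $\theta=1/9$ and $\pi(J)=\theta^{|J|}(1-\theta)^{m-|J|}$, put
\[
\Omega=\sum_{J\subseteq[m]}\sqrt{\pi(J)}\,\Omega_J,\qquad \rho=\ket\Omega\bra\Omega .
\]
This is a bosonic state on $N$ sites.

On $k$ sites let $\ket\vac=\ket0^{\otimes k}$, and let $\ket{2_a}$ be the normalized sum of the vectors of the $\binom k2$ placements of $\{a\}$. Put $\kappa=\binom k2^{1/2}/k$, which lies in $[1/2,1/\sqrt2]$.

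\begin{lemma}\label{lem:coh}
For every $a\in[m]$ the number $\bra{2_a}\rho_k\ket\vac$ is real and at least $\kappa k/(3N)$.
\end{lemma}

\noindent\textbf{Proof}: This number is the inner product of the contractions of $\Omega$ with $\ket\vac$ and with $\ket{2_a}$ on the first $k$ sites. The contributions come from placements of sets $J\not\ni a$ on the last $N-k$ sites. With $i=|J|$, such a placement has coefficient $(\pi(J)/A_i(N))^{1/2}$ in the first contraction and $(\binom k2\pi(J\cup\{a\})/A_{i+1}(N))^{1/2}$ in the second. Therefore
\[
\bra{2_a}\rho_k\ket\vac=\kappa k\sqrt{\frac\theta{1-\theta}}\ \sum_{J\not\ni a}\pi(J)\,\frac{A_{|J|}(N-k)}{A_{|J|}(N)}\binom{N-2|J|}2^{-1/2}.
\]
The ratio in the sum is the probability that a uniformly random placement of $J$ avoids the first $k$ sites. By a union bound it is at least $1-2(m-1)k/N\ge3/4$. The last factor is at least $\sqrt2/N$, and $\sum_{J\not\ni a}\pi(J)=1-\theta$. The total is thus at least $\frac34\sqrt{2\theta(1-\theta)}\,\kappa k/N=\kappa k/(3N)$. $\square$

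\subsection*{Example 1: A Lower Bound in Every Dimension}

We now prove the lower bound in Theorem~\ref{thm:main}. Take $D=1$ and $m=\min\{d-1,\lceil N/(8k)\rceil\}$, so that the construction fits in $\C^d$, and abbreviate $\ket{a,1}$ to $\ket a$. Let $\ket{1_a}$ be the normalized sum of the $k$ vectors having $\ket a$ on one of the $k$ sites and $\ket0$ on the others. Consider the Hermitian matrix
\[
W=\sum_{a=1}^m\Big(\ket{2_a}\bra\vac+\ket\vac\bra{2_a}-2\kappa\ket{1_a}\bra{1_a}\Big).
\]
Its terms are mutually orthogonal, so $\|W\|^2=m(2+4\kappa^2)\le4m$.

For any state $\sigma$ we have $\sigma_{00}\sigma_{aa}\ge|\sigma_{0a}|^2$, and hence
\begin{align*}
|\bra\vac\sigma^{\otimes k}\ket{2_a}|&=\kappa k\,|\sigma_{0a}|^2\sigma_{00}^{k-2},\\
\bra{1_a}\sigma^{\otimes k}\ket{1_a}&=\sigma_{aa}\sigma_{00}^{k-1}+(k-1)|\sigma_{0a}|^2\sigma_{00}^{k-2}\ \ge\ k\,|\sigma_{0a}|^2\sigma_{00}^{k-2}.
\end{align*}
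It follows that $\tr(W\zeta)\le0$ for every $\zeta\in\cD_k$.

On the other hand, $\bra{1_a}\rho_k\ket{1_a}$ is at most the probability that measuring $\Omega$ in the standard basis shows the letter $a$ on one of the first $k$ sites. Species $a$ is present with probability $\theta$, and it then occupies a uniformly random pair. This probability is therefore at most $2\theta k/N$, and Lemma~\ref{lem:coh} gives
\[
\tr(W\rho_k)\ \ge\ \frac{2m\kappa k}N\Big(\frac13-\frac29\Big)\ \ge\ \frac{mk}{9N}.
\]
Since $m\ge\frac18\min\{d,N/k\}$, we conclude that
\[
\dist(\rho_k,\cD_k)\ \ge\ \frac{\tr(W\rho_k)}{\|W\|}\ \ge\ \frac{k\sqrt m}{18N}\ \ge\ \frac1{51}\min\left\{\frac{k\sqrt d}N,\ \sqrt{\frac kN}\right\}.
\]
The state $\rho$ is bosonic and $\cP_k\subseteq\cD_k$, so this bounds both $\Delta$ and $\Delta_{\mathrm B}$ from below. Together with Propositions~\ref{prop:free} and~\ref{prop:low}, it completes the proof of Theorem~\ref{thm:main}. $\square$

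\subsection*{Example 2: Operator Norm and Separable Approximants}

One might hope to improve the dimension-free rate by weakening the norm, or by allowing products of different states. Neither helps. Take $m=\lceil N/(8k)\rceil$, let $D$ be large, and put $\ket y=m^{-1/2}\sum_a\ket{2_a}$. By Lemma~\ref{lem:coh},
\[
\bra y\rho_k\ket\vac\ \ge\ \frac{k\sqrt m}{6N}\ \ge\ \frac1{6\sqrt8}\sqrt{\frac kN}.
\]
The overlap of $\Phi_a$ with a product of two unit vectors is at most $D^{-1/2}$. Hence the overlap of $\ket y$ with any product of $k$ unit vectors is at most $k\sqrt{m/D}$, and $|\bra y\zeta\ket\vac|\le k\sqrt{m/D}$ for every separable state $\zeta$ on $k$ sites. As $6\sqrt8<17$, for sufficiently large $D$ we get
\begin{equation}\label{eq:op}
\|\rho_k-\zeta\|_\infty\ \ge\ \tfrac1{17}\sqrt{k/N}\qquad\text{for every separable }\zeta .
\end{equation}
The case $k=2$ shows that the order $N^{-1/2}$ in Proposition~\ref{prop:bip} is optimal as well.

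\subsection*{Some Consequences}

The first consequence is that the trace norm is the only Schatten norm in which the convergence cannot be made independent of the dimension.

\begin{corollary}\label{cor:schatten}
For every exchangeable state $\rho$ on $N$ sites and $2\le k\le N$ there is $\zeta\in\cD_k$ such that
\[
\|\rho_k-\zeta\|_p\ \le\ 7\,(k/N)^{\min\{1/2,\ 1-1/p\}}\qquad\text{for all }1<p\le\infty .
\]
For $2\le p\le\infty$ this is the best dimension-free bound, up to an absolute constant.
\end{corollary}

\noindent\textbf{Proof}: Take $\zeta$ from Proposition~\ref{prop:free}. For $p\ge2$ use $\|\cdot\|_p\le\|\cdot\|_2$. For $p<2$ use $\|X\|_p\le\|X\|_1^{2/p-1}\|X\|_2^{2-2/p}$ and $\|\rho_k-\zeta\|_1\le2$. Optimality follows from \eqref{eq:op}, since $\|\cdot\|_p\ge\|\cdot\|_\infty$. $\square$

\medskip
The second consequence concerns the mean-field approximation.

\begin{corollary}
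Let $M$ be a Hermitian matrix on $(\C^d)^{\otimes k}$ that commutes with permutations, and let $H=\binom Nk^{-1}\sum_{|S|=k}M_S$ act on $(\C^d)^{\otimes N}$. Then
\[
0\ \le\ \lambda_{\max}(H)-\max_\sigma\tr(M\sigma^{\otimes k})\ \le\ \min\left\{7\sqrt{\frac kN},\ \frac{54\,k\sqrt d}N\right\}\|M\| .
\]
\end{corollary}

\noindent\textbf{Proof}: The first inequality follows from $\tr(H\sigma^{\otimes N})=\tr(M\sigma^{\otimes k})$. For the second, the normalized projection $\rho$ onto the top eigenspace of $H$ is exchangeable and satisfies $\tr(M\rho_k)=\lambda_{\max}(H)$. Apply Theorem~\ref{thm:main} to $\rho$. $\square$

\section*{Conclusions}

We have determined, up to absolute constants, how well symmetric extensions approximate mixtures of identical product states in Euclidean distance. For a small target error $\epsilon$, the level of the hierarchy that is necessary and sufficient has order $k\min\{\epsilon^{-2},\sqrt d/\epsilon\}$. This order is the same for exchangeable and for bosonic extensions. Three questions remain that our arguments do not answer.

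\paragraph{Schatten norms below two} For $1<p<2$ the exponent in Corollary~\ref{cor:schatten} comes from interpolation, and we have no matching example. It would be interesting to know whether the rate $N^{-1/2}$ persists for some $p<2$, even when $k=2$.

\paragraph{A single construction} The mixture in Proposition~\ref{prop:free} is produced by single-site measurements, whereas Proposition~\ref{prop:low} obtains its mixture through duality. An explicit measurement that achieves the optimal error in both regimes would make the low-dimensional bound operational.

\paragraph{Exact asymptotics} We have not optimized the constants. One may ask whether $\sqrt{N}\,\Delta(N,k,d)$ converges when $k$ is fixed and $d/N$ tends to a limit, and whether the bosonic and exchangeable problems differ at that level of precision.

\newpage
\section*{Supplementary Information}

\subsection*{Proof of Lemma~\ref{lem:round}}

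Put $\sigma=\omega_1$, $s=\|\sigma\|$, $u=\sigma/s$ and $\eta=(\sum_je_j^2)^{1/2}$. Let $\lambda$ be the largest eigenvalue of $\sigma$, and let $P$ be the projection onto a corresponding eigenvector. Define $q_j=\tr(\omega_ju^{\otimes j})$. Since $0\preceq u\preceq I$ and $\tr(\sigma u)=s$, we have
\begin{equation}\label{eq:q}
1=q_0\ge q_1\ge\cdots\ge q_k\ge0,\qquad |q_j-sq_{j-1}|\le e_j .
\end{equation}

We first show that $\omega$ is close to the line spanned by $u^{\otimes k}$. Regard $\omega$ as a vector in the $k$th tensor power of the Hilbert space $\C^{d\times d}$, and let $Q_i$ be the orthogonal projection onto $u$ in the $i$th factor. These projections commute, so $I-Q_1\cdots Q_k\preceq\sum_i(I-Q_i)$; this is the Efron--Stein inequality \cite{ES81}. The projection $I-Q_k$ annihilates $\omega_{k-1}\otimes\sigma$, and hence $\|(I-Q_k)\omega\|\le e_k$. By exchangeability the same holds for every $Q_i$. Therefore
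\begin{equation}\label{eq:line}
\|\omega-q_ku^{\otimes k}\|\ \le\ \sqrt k\,e_k .
\end{equation}
The matrix $q_ku^{\otimes k}$ need not have trace one, and we distinguish three cases.

\medskip
\noindent\emph{Case 1: $s^2\le3/4$.} Here \eqref{eq:line} is not needed. Telescoping gives
\[
\|\omega-\sigma^{\otimes k}\|\ \le\ \sum_{j=1}^ke_js^{k-j}\ \le\ \frac\eta{\sqrt{1-s^2}}\ \le\ 2\eta .
\]

\noindent\emph{Case 2: $s^2>3/4$ and $q_k\le s^k$.} Put $c=q_k/s^k$ and $\zeta=c\,\sigma^{\otimes k}+(1-c)(I/d)^{\otimes k}\in\cD_k$. By \eqref{eq:q} we have $s^k-q_k\le\sum_je_j\le\sqrt k\,\eta$. Since $ds^2\ge3/2$ and $k(2/3)^k\le1$,
\[
\|\zeta-q_ku^{\otimes k}\|=(1-c)\,d^{-k/2}=(s^k-q_k)(ds^2)^{-k/2}\ \le\ \eta .
\]
Together with \eqref{eq:line} this gives the claim.

\medskip
\noindent\emph{Case 3: $s^2>3/4$ and $q_k>s^k$.} We replace $\sigma$ by a purer state. Put $r=q_k^{1/k}\in(s,1]$. By the inequality of arithmetic and geometric means and \eqref{eq:q},
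\begin{equation}\label{eq:r}
r\ \le\ \frac1k\sum_{j=1}^k\frac{q_j}{q_{j-1}}\ \le\ s+\frac1k\sum_{j=1}^k\frac{e_j}{q_{j-1}}\ \le\ s+\frac\eta{\sqrt k\,q_k}.
\end{equation}
By continuity there is $t\in[0,1]$ for which the state $\tau=\sigma+t(P-\sigma)$ has norm $r$. We have $\lambda\ge s^2>3/4$ and $s^2\le\lambda^2+(1-\lambda)^2$, so that $\lambda-s^2\ge(1-\lambda)(2\lambda-1)\ge(1-\lambda)/2$. Consequently
\[
r\ \ge\ \tr(u\tau)=s+\frac{t(\lambda-s^2)}s\ \ge\ s+\frac{t(1-\lambda)}{2s}.
\]
Since $\|P-\sigma\|\le\sqrt2(1-\lambda)$, it follows that $\|\tau-\sigma\|\le2\sqrt2\,s(r-s)$.

Put $v=\tau/r$. The identity $\|\tau-\sigma\|^2=(r-s)^2+rs\|v-u\|^2$ now gives $\|v-u\|\le2\sqrt2(r-s)$. Also $\langle u,v\rangle\in[0,1]$, so
\[
\|v^{\otimes k}-u^{\otimes k}\|^2=2(1-\langle u,v\rangle^k)\le k\|v-u\|^2 .
\]
As $\tau^{\otimes k}=q_kv^{\otimes k}$, we obtain from \eqref{eq:r} that
\[
\|\tau^{\otimes k}-q_ku^{\otimes k}\|\ \le\ 2\sqrt2\,\sqrt k\,q_k(r-s)\ \le\ 2\sqrt2\,\eta .
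\]
Together with \eqref{eq:line} this proves the first assertion of the lemma.

\medskip
\noindent\emph{The bosonic case.} Let $\Pi$ be the projection onto the symmetric subspace of $(\C^d)^{\otimes k}$. We claim that
\begin{equation}\label{eq:sym}
\|\sigma^{\otimes k}-\lambda^kP^{\otimes k}\|^2\ \le\ 3\,\|(I-\Pi)\sigma^{\otimes k}\|^2 .
\end{equation}
Let $x_1\ge\cdots\ge x_d$ be the squared eigenvalues of $\sigma$. For a multi-index $\alpha$ of total degree $k$ let $\binom k\alpha$ be the multinomial coefficient. Then
\[
Z:=\|(I-\Pi)\sigma^{\otimes k}\|^2=\tr\big((I-\Pi)(\sigma^2)^{\otimes k}\big)=\sum_\alpha\Big(\binom k\alpha-1\Big)x^\alpha ,
\]
while the left-hand side of \eqref{eq:sym} is $\sum_\alpha\binom k\alpha x^\alpha-x_1^k$. A monomial involving at least two variables has $\binom k\alpha\ge2$, so these monomials contribute at most $2Z$ to the left-hand side. The others contribute $\sum_{i\ge2}x_i^k\le\sum_{i\ge2}x_1^{k-1}x_i\le Z$. This proves \eqref{eq:sym}.

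If $\omega$ is bosonic then $(I-\Pi)\omega=0$, so \eqref{eq:line} gives $\|(I-\Pi)q_ku^{\otimes k}\|\le\sqrt k\,e_k$. By \eqref{eq:line} and \eqref{eq:sym}, the distance from $\omega$ to the line spanned by $P^{\otimes k}$ is at most $(1+\sqrt3)\sqrt k\,e_k$. That is, with $b=\tr(\omega P^{\otimes k})\in[0,1]$, the matrix $R=\omega-bP^{\otimes k}$ has $\|R\|\le(1+\sqrt3)\sqrt k\,e_k$.

The state $\Pi/\tr\Pi$ is the average of the $k$th tensor power of a uniformly random pure state. Hence $\zeta=bP^{\otimes k}+(1-b)\Pi/\tr\Pi$ lies in $\cP_k$. Since $\tr(\Pi R)=1-b$, the matrix $(1-b)\Pi/\tr\Pi$ is the orthogonal projection of $R$ onto the line spanned by $\Pi$. Therefore $\|\omega-\zeta\|\le\|R\|$. $\square$

\subsection*{Proof of Lemma~\ref{lem:tensor}}

Again put $s=\|\sigma\|$ and $u=\sigma/s$, where now $\sigma=\psi\psi^\dagger$. The map $L$ has operator norm $\|\psi\|_\infty\le1$. Summing over matrix units shows that its squared singular values add up to $d\|\psi\|^2=d$. Decompose
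\[
L\xi=\ell(\xi)\,u+L_1\xi,\qquad \ell(\xi)=\langle u,L\xi\rangle=\langle u\psi,\xi\rangle .
\]
The range of $L_1$ is orthogonal to $u$. Since $L_1$ is $L$ followed by an orthogonal projection, its singular values $t_a$ satisfy $t_a\le1$ and $\sum_at_a^2\le d$. The functional $\ell$ has norm $\|u\psi\|\le1$ and satisfies $\ell(\psi)=s$. Thus the norm $\beta$ of its restriction to $\psi^\perp$ obeys
\begin{equation}\label{eq:beta}
\beta^2+s^2\le1 .
\end{equation}

For $0\le i\le j$ let $X^{(i)}\in(\psi^\perp)^{\otimes i}$ be obtained by applying $\ell$ to $j-i$ positions of $X$, and put $Y_i=L_1^{\otimes i}X^{(i)}$. Then $\|X^{(i)}\|_{\mathrm{inj}}\le\beta^{j-i}\|X\|_{\mathrm{inj}}$. For $i\ge1$, let $X^{(i)}_{a_2,\dots,a_i}\in\cK$ be the contraction of $X^{(i)}$, in its last $i-1$ positions, with the right singular vectors of $L_1$ indexed by $a_2,\dots,a_i$. Each such vector has norm at most $\|X^{(i)}\|_{\mathrm{inj}}$, and so
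\[
\|Y_i\|^2=\sum_{a_2,\dots,a_i}t_{a_2}^2\cdots t_{a_i}^2\,\big\|L_1X^{(i)}_{a_2,\dots,a_i}\big\|^2\ \le\ d^{\,i-1}\|X^{(i)}\|_{\mathrm{inj}}^2 .
\]
The scalar $Y_0$ has modulus at most $\beta^j\|X\|_{\mathrm{inj}}$. Hence for all $0\le i\le j$,
\begin{equation}\label{eq:Y}
\|Y_i\|^2\ \le\ d^{\,j-1}\beta^{2(j-i)}\|X\|_{\mathrm{inj}}^2 .
\end{equation}

Let $V$ be the tensor whose norm is to be bounded. We use $L\psi=su$ in the positions outside $S$, and we expand $L=u\,\ell+L_1$ in the positions of $S$. A set $U$ of size $i$ is contained in $\binom{k-i}{j-i}$ sets $S$ of size $j$, so
\[
V=s^{k-j}\sum_{i=0}^j\binom{k-i}{j-i}\sum_{U\subseteq[k],\,|U|=i}(Y_i)_U\otimes u^{\otimes U^c}.
\]
Terms with different sets $U$ are orthogonal, because the range of $L_1$ is orthogonal to $u$. Using \eqref{eq:Y} and the identity $\binom ki\binom{k-i}{j-i}=\binom kj\binom ji$, we find
\begin{align*}
\|V\|^2&=s^{2(k-j)}\sum_{i=0}^j\binom ki\binom{k-i}{j-i}^2\|Y_i\|^2\\
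&\le\binom kj\,d^{\,j-1}\|X\|_{\mathrm{inj}}^2\sum_{i=0}^j\binom ji\left[\binom{k-i}{j-i}\beta^{2(j-i)}s^{2(k-j)}\right].
\end{align*}
The expression in square brackets is one term in the binomial expansion of $(\beta^2+s^2)^{k-i}$, so it is at most one by \eqref{eq:beta}. The remaining sum is $2^j$. $\square$

\end{document}
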